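\documentclass[a4paper,12pt]{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}

\theoremstyle{plain}
\newtheorem{prop}{Proposition}
\newtheorem{teo}{Theorem}
\newtheorem{lema}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Percolation with random one-dimensional reinforcements: a short proof by thinning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider Bernoulli bond percolation on $G\times\ZZ$, with $G$ quasi-transitive, reinforced on a union of overlapping or stacked boxes with random radii along a vertical line. Nascimento, Sanchis and Ungaretti found moment conditions on the radii under which the reinforcement cannot make a subcritical model percolate. We prove both of their theorems by one short argument: the reinforced region together with the subcritical clusters that touch it is still a one-dimensional object, and any independent thinning cuts it into finite pieces. Apart from subcritical exponential decay, we use only the lemmas of Borel--Cantelli and Fatou. The argument also shows that their condition for stacked boxes in $\ZZ^d$ is not necessary, which answers one of their questions.
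\end{abstract}

\noindent\textit{Mathematics Subject Classification (2020):} 60K35, 60K37.

\noindent\textbf{\textit{Keywords---}} Inhomogeneous percolation, random reinforcements, thinning.

\section{Introduction}

In the percolation model of Broadbent and Hammersley \cite{BH}, the edges of a graph are open independently with a common probability $p$, and one asks whether the open cluster of a given site can be infinite. In the inhomogeneous version, a region $R$ receives a larger parameter $q$. The problem is then to decide which regions can produce an infinite cluster when $p$ is subcritical.

Throughout, $G$ is an infinite, connected, locally finite graph with a marked site $0$. We assume that $G$ is \emph{quasi-transitive}, meaning that its automorphism group has finitely many orbits of sites. In the product $G\times\ZZ$, the site $(x,m)$ is adjacent to $(x,m\pm1)$ and to $(y,m)$ for each neighbour $y$ of $x$. We call $m$ the \emph{height} of $(x,m)$ and $(0,0)$ the \emph{origin}. Let $B_G(r)$ be the set of sites of $G$ at distance at most $r$ from $0$, and define the box
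\[
B(a,r)=B_G(r)\times\{a-r,\dots,a+r\}.
\]
We write $\PP_p$ for homogeneous bond percolation on $G\times\ZZ$ and $p_c=p_c(G\times\ZZ)$ for its critical point.

Quasi-transitivity enters through two facts, the same two as in \cite{NSU}. First, $G$ has a finite maximal degree $\Delta$, so that
\begin{equation}\label{eq:growth}
|B_G(r)|\le(\Delta+1)^r .
\end{equation}
The second is the theorem of Antunovi\'c and Veseli\'c \cite{AV} that, for subcritical Bernoulli percolation on a quasi-transitive graph, there is $c>0$ such that the cluster of any given site has more than $n$ sites with probability at most $e^{-cn}$, for all $n\ge0$. We apply it to $G\times\ZZ$. For every $p<p_c$ it gives $c=c(p)>0$ such that, for all sites $(x,m)$ and all heights $h$,
\begin{equation}\label{eq:decay}
\PP_p\bigl((x,m)\longleftrightarrow G\times\{h\}\bigr)\le e^{-c|m-h|}.
\end{equation}

Some thin regions do lower the critical point. Duminil-Copin, Hil\'ario, Kozma and Sidoravicius \cite{DHKS} proved this for a random family of columns of $\ZZ^2$; see \cite{BSSS} for sparser regions. A single line behaves differently. Madras, Schinazi and Schonmann \cite{MSS}, working with the contact process, showed that it does not move the critical point, and Zhang \cite{Zhang} showed that in $\ZZ^2$ it creates no infinite cluster even at $p=1/2$, provided $q<1$. For a cylinder with finite base in an arbitrary product $G\times\ZZ$, Szab\'o and Valesin \cite{SV} proved that the critical point is continuous in $q\in(0,1)$.

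In 2024, Nascimento, Sanchis and Ungaretti \cite{NSU} treated two regions of unbounded random thickness, the Overlap Model and the Stack Model, and proved Theorems \ref{teo:overlap} and \ref{teo:stack} below. They enclose $R$ in two cones and a central box, on a set of environments of positive probability, and they bound from below the probability that the cones are disconnected. To reach probability one they use ergodicity of the annealed law in the Overlap Model. In the Stack Model, which may have no translation invariant version, they use Birkhoff's theorem and a sequence of cluster explorations.

Our purpose is to give one proof for both models that needs none of these steps. We attach to $R$ all the clusters that touch it in a subcritical percolation with parameter slightly larger than $p$. The resulting set has a finite cross-section at every height. Its cross-sections through the centers of the boxes all have the same law, so infinitely many of them have bounded size. The reinforced model is recovered by deleting edges independently, and this closes some of those cross-sections completely.

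The ingredients have earlier sources. Realizing a percolation process as a thinning of a denser one is a standard device. The enlargement of a subgraph by the clusters that touch it was studied by Okamura \cite{Okamura}, who showed that the trace of a high-dimensional random walk still has infinitely many cut points after a subcritical enlargement. The principle that a stationary graph on $\ZZ$ with finitely many edges over each point has critical probability one extends Schulman's criterion for long-range percolation \cite{Schulman}; it is stated by Jahnel, L\"uchtrath and M\"onch in the remark following \cite[Theorem 2.2]{JLM}. The series in Proposition \ref{prop:criterion} is akin to the union bounds over cones in \cite{NSU}, and the easy implication of Theorem \ref{teo:overlap} is proved as it is there. Our contribution is the reduction of both theorems to this one-dimensional principle. Of the results cited above, only \eqref{eq:decay} is used in the proofs.

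\section{Definition of the models and statement of the results}

An \emph{environment} is a sequence $\Lambda=(X_n)_{n\in\ZZ}$ of independent copies of a random variable $X$ with values in $\NN=\{1,2,\dots\}$. Its law is $\nu$, with expectation $E$. Each model prescribes a strictly increasing sequence of integer centers $Z(n)$, with $Z(0)=0$, and reinforces the region
\[
R=R(\Lambda)=\bigcup_{n\in\ZZ}B_n,\qquad B_n=B(Z(n),X_n).
\]
An edge is said to be in $R$ if both its endpoints are. Under the quenched measure $\PP^\Lambda_{p,q}$ the edges are open independently, with probability $q$ in $R$ and $p$ elsewhere. We denote by $\theta^\Lambda(p,q)$ the probability that the cluster of the origin is infinite. It is non-decreasing in $p$ and in $q$.

Finite moments will be used only through the following elementary fact.

\begin{lema}\label{lema:sublinear}
If $(Y_n)_{n\in\ZZ}$ are non-negative and identically distributed with finite mean, then $Y_n=o(|n|)$ almost surely as $|n|\to\infty$.
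\end{lema}

\begin{proof}
For each $\varepsilon>0$ we have $\sum_{n\ne0}\nu(Y_n\ge\varepsilon|n|)\le 2EY_0/\varepsilon$. Apply the Borel--Cantelli lemma.
\end{proof}

\subsection{The Overlap Model}

Here a box is centered at every site of the axis, that is, $Z(n)=n$.

\begin{teo}[\cite{NSU}]\label{teo:overlap}
In the Overlap Model, let $0<p<p_c<q<1$. Then $\theta^\Lambda(p,q)=0$ for $\nu$-almost every $\Lambda$ if and only if $EX<\infty$.
\end{teo}

\subsection{The Stack Model}

Here each box rests on the previous one, that is,
\[
Z(n+1)-Z(n)=X_n+X_{n+1},\qquad n\in\ZZ .
\]

\begin{teo}[\cite{NSU}]\label{teo:stack}
In the Stack Model, suppose that $E\log|B_G(X)|<\infty$. Then, for $\nu$-almost every $\Lambda$, we have $\theta^\Lambda(p,q)=0$ for all $p\in[0,p_c)$ and $q\in[0,1)$.
\end{teo}

\subsection{A criterion for both models}

Let $D_n=|Z(n)|-X_n$. When positive, this is the distance from $B_n$ to $G\times\{0\}$.

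\begin{prop}\label{prop:criterion}
In either model, suppose that for every $c>0$,
\begin{equation}\label{eq:series}
\sum_{n\in\ZZ}|B_G(X_n)|\,e^{-cD_n}<\infty\qquad\nu\text{-a.s.}
\end{equation}
Then, for $\nu$-almost every $\Lambda$, we have $\theta^\Lambda(p,q)=0$ for all $p\in[0,p_c)$ and $q\in[0,1)$.
\end{prop}

\section{Thinning: Proof of Proposition \ref{prop:criterion}}

\begin{proof}[Proof of Proposition \ref{prop:criterion}]
Fix $s\in(0,p_c)$ and $q\in(0,1)$. It suffices to prove that $\theta^\Lambda(sq,q)=0$ almost surely. The proposition then follows by monotonicity, on letting $s\uparrow p_c$ and $q\uparrow1$ along a sequence.

Let $\xi\sim\PP_s$, $\eta\sim\PP_q$ and $\Lambda\sim\nu$ be independent, with joint law $\PP$. Declare an edge \emph{open} if
\begin{center}
it is $\eta$-open, and it is either $\xi$-open or in $R$.
\end{center}
Given $\Lambda$, the open edges have law $\PP^\Lambda_{sq,q}$. Let $\Gamma$ be the union of the $\xi$-clusters of the sites of $R$, and let $N_h$ be the number of sites of $\Gamma$ at height $h$. These depend only on $(\Lambda,\xi)$. Since $\Gamma\supseteq R$ contains the origin and no open edge leaves $\Gamma$, the open cluster $\mathcal C$ of the origin is contained in $\Gamma$.

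\medskip\noindent
\emph{Step 1: almost surely, every $N_h$ is finite.}
Number the layers of $B_n$ by $j=0,\dots,2X_n$, from the bottom if $n\ge0$ and from the top if $n<0$. The height $m$ of layer $j$ satisfies $|m|\ge D_n+j$. Hence, by \eqref{eq:decay} with $c=c(s)$, the expected number, given $\Lambda$, of sites of $R$ whose $\xi$-cluster reaches height $h$ is at most
\[
\sum_{n\in\ZZ}|B_G(X_n)|\sum_{j\ge0}e^{-c(D_n+j-|h|)}
=\frac{e^{c|h|}}{1-e^{-c}}\sum_{n\in\ZZ}|B_G(X_n)|\,e^{-cD_n}.
\]
This is finite by \eqref{eq:series}. So almost surely only finitely many $\xi$-clusters contribute to $N_h$, and each of them is finite because $s<p_c$.

\medskip\noindent
\emph{Step 2: almost surely, there is a (random) $M<\infty$ such that $N_h\le M$ for infinitely many $h>0$ and infinitely many $h<0$.}
Fix $k\in\ZZ$. In both models, the shifted environment $\Lambda'=(X_{n+k})_n$ has centers $Z(n+k)-Z(k)$, so $R(\Lambda')$ is the vertical translate of $R(\Lambda)$ by $-Z(k)$. Let $\xi'$ be the same translate of $\xi$. Now $\Lambda'$ has law $\nu$ and, given $\Lambda$, the configuration $\xi'$ has law $\PP_s$. Thus $(\Lambda',\xi')$ is distributed as $(\Lambda,\xi)$, and $N_{Z(k)}=N_0(\Lambda',\xi')$ is distributed as $N_0$. By Fatou's lemma, for every $M\in\NN$,
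\begin{align*}
\PP\bigl(N_{Z(k)}\le M\text{ for infinitely many }k>0\bigr)
&\ge\limsup_{k\to\infty}\PP(N_{Z(k)}\le M)\\
&=\PP(N_0\le M),
\end{align*}
and likewise for $k<0$. By Step 1, the last probability tends to $1$ as $M\to\infty$.

\medskip\noindent
\emph{Step 3: almost surely, $\mathcal C$ is finite.}
Condition on $(\Lambda,\xi)$. Call a height $h$ \emph{blocked} if the $N_h$ edges from $(x,h)$ to $(x,h+1)$ with $(x,h)\in\Gamma$ are all $\eta$-closed. Different heights involve disjoint sets of edges, so they are blocked independently, with probabilities $(1-q)^{N_h}$. By Step 2 and the second Borel--Cantelli lemma, there are almost surely blocked heights $a<0<b$. An open path from the origin stays in $\Gamma$, so it cannot step from height $b$ to $b+1$, nor from $a+1$ to $a$. Therefore
\[
|\mathcal C|\le N_{a+1}+\dots+N_b<\infty .
\]
We conclude that $E\,\theta^\Lambda(sq,q)=\PP(|\mathcal C|=\infty)=0$.
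\end{proof}

\section{The Overlap Model: Proof of Theorem \ref{teo:overlap}}

\begin{proof}[Proof of Theorem \ref{teo:overlap}]
Suppose that $EX<\infty$. By Lemma \ref{lema:sublinear}, $X_n=o(|n|)$ almost surely. Since $D_n=|n|-X_n$, the bound \eqref{eq:growth} gives
\[
|B_G(X_n)|\,e^{-cD_n}\le\bigl((\Delta+1)e^{c}\bigr)^{X_n}e^{-c|n|}=e^{-c|n|+o(|n|)} .
\]
So \eqref{eq:series} holds and Proposition \ref{prop:criterion} applies.

Suppose instead that $EX=\infty$. Then $\sum_{n\ge1}\nu(X_n\ge2n)=\infty$, so by independence $X_n\ge2n$ for infinitely many $n\ge1$, almost surely. For each such $n$ the box $B_n$ contains $B(0,n)$. Hence $R=G\times\ZZ$ and $\PP^\Lambda_{p,q}=\PP_q$. Since $q>p_c$, we get $\theta^\Lambda(p,q)>0$ almost surely.
\end{proof}

\section{The Stack Model: Proof of Theorem \ref{teo:stack}}

\begin{proof}[Proof of Theorem \ref{teo:stack}]
For $n\ge1$ we have
\begin{equation}\label{eq:Dn}
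D_{\pm n}=X_0+2\sum_{i=1}^{n-1}X_{\pm i}\ge n .
\end{equation}
By Lemma \ref{lema:sublinear}, $\log|B_G(X_n)|=o(|n|)$ almost surely. The $n$-th term of \eqref{eq:series} is again at most $e^{-c|n|+o(|n|)}$, and Proposition \ref{prop:criterion} applies.
\end{proof}

\begin{remark}
Independence of the radii was used only in the case $EX=\infty$ of Theorem \ref{teo:overlap}. Both non-percolation statements therefore hold for every stationary sequence of radii, ergodic or not.
\end{remark}

For heavy-tailed radii, $D_n$ is much larger than $|n|$. The fourth open question of \cite{NSU} asks whether, in $\ZZ^d$, the condition $E\log X=\infty$ forces percolation for large $q$. Proposition \ref{prop:criterion} shows that it does not.

\begin{prop}\label{prop:example}
Consider the Stack Model with $G=\ZZ^{d-1}$, $d\ge2$, and
\[
\nu(X\ge m)=\frac1{1+\log m},\qquad m\in\NN .
\]
Then $E\log X=\infty$, but almost surely $\theta^\Lambda(p,q)=0$ for all $p<p_c$ and $q<1$.
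\end{prop}

\begin{proof}
Since $\log m-\log(m-1)\ge1/m$, we have
\[
E\log X\ge\sum_{m\ge2}\frac{1}{m(1+\log m)}=\infty .
\]
For $n\ge1$, by \eqref{eq:Dn}, $D_{\pm n}$ is at least the largest of $n$ independent copies of $X$. Hence
\[
\nu(D_{\pm n}<n^3)\le\exp\Bigl(-\frac{n}{1+3\log n}\Bigr),
\qquad\text{while}\qquad
\nu\bigl(X_{\pm n}\ge2^{n^2}\bigr)=\frac1{1+n^2\log2}.
\]
Both are summable in $n$. So, almost surely, for all large $|n|$ we have $D_n\ge|n|^3$ and $|B_G(X_n)|\le(2X_n+1)^{d-1}\le e^{O(n^2)}$. This gives \eqref{eq:series}.
\end{proof}

\section{Open Questions}

Two problems, both suggested by \cite{NSU}, are not settled by this argument.

\begin{enumerate}
\item For which laws of $X$ does the Stack Model in $\ZZ^d$ percolate for some $p<p_c$ and $q<1$? The condition $E\log X=\infty$ is necessary by Theorem \ref{teo:stack}, and it is not sufficient by Proposition \ref{prop:example}.

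\item Does Zhang's theorem at $p=p_c(\ZZ^2)$ extend to regions of random thickness? Our proof needs $p<p_c$ twice: for the decay \eqref{eq:decay}, and to leave room for the thinning.
\end{enumerate}

\end{document}
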